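\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assmp}{Assumption}
\renewcommand{\theassmp}{\Alph{assmp}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Lay}{\mathscr{H}}
\newcommand{\Leb}{\mathrm{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title[On polynomial jump-diffusions in arbitrary dimension]{On polynomial jump-diffusions in arbitrary dimension: smoothing, spectral theory and ultracontractivity}
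\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a spectral and ergodic theory for Markov semigroups that preserve the degree of polynomials, without assuming reversibility, an intertwining or a duality. It covers every polynomial jump-diffusion on the simplex, in any dimension and with arbitrary jumps, whose diffusion matrix dominates a multiple of the Wright--Fisher matrix. At each positive time, the semigroup maps bounded functions to entire functions, with an estimate that depends neither on the dimension nor on the jumps. It is compact and ultracontractive, and its $\Leb^p$-spectrum is the one computed on polynomials. In the ergodic case we determine, up to constants, the decay of variance and entropy and the exponent of hypercontractivity. Mixing in total variation is that of the finite Markov chain defined by the drift, up to a dimension-free delay. For a subclass containing multi-type non-local Jacobi operators with arbitrary mutation, the grouped eigenfunction expansion converges in norm. The proofs rest on a summability criterion of M\"untz type, which applies on every compact state space and is sharp.
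\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of operators
\begin{equation}\label{eq:J}
\J f(x)=\tr\big(a(x)\nabla^2f(x)\big)+\langle b(x),\nabla f(x)\rangle+\int\big(f(x+\xi)-f(x)-\langle\xi,\nabla f(x)\rangle\big)\,\nu(x,d\xi)
\end{equation}
on a compact set $E\subseteq\R^d$ that satisfy the maximum principle and do not raise the degree of polynomials. They generate the polynomial jump-diffusions of Cuchiero et al.~\cite{CKT,CLS}. Our main example of a state space is the simplex $\Delta_d$ with vertices $e_0=0,e_1,\dots,e_d$ and barycentric coordinates $x_0=1-x_1-\dots-x_d,\,x_1,\dots,x_d$. It carries the Wright--Fisher operator
\[
\mathbf{J}_0f=\tr(a_0\nabla^2f),\qquad a_0(x)=\sum_{0\le i<j\le d}x_ix_j(e_i-e_j)(e_i-e_j)^\top .
\]
We call $\J$ \emph{elliptic} if, for some $c>0$,
\begin{equation}\label{eq:ell}
a(x)-c\,a_0(x)\ \text{ is positive semidefinite for all }x\in\Delta_d .
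\end{equation}
This places no further condition on the drift or on the jumps.

With a parent-independent mutation drift, $\mathbf{J}_0$ becomes the classical Jacobi operator. It is self-adjoint with respect to a Dirichlet law, and its transition function is explicit; see Ethier and Griffiths \cite{EG}. For Wright--Fisher diffusions that are not reversible, ergodicity, compactness and heat kernel bounds have been studied by Ethier and Kurtz \cite{EK}, Stannat \cite{St} and Epstein and Mazzeo \cite{EM1,EM2}. In the presence of jumps, the available results rely on special structure. Cheridito, Patie, Srapionyan and Vaidyanathan \cite{CPSV} treat the non-local Jacobi operators on $[0,1]$, which have downward multiplicative jumps. They intertwine them with classical Jacobi operators and obtain a spectral expansion and variance decay. They also obtain entropy decay, hypercontractivity and ultracontractivity after a random warm-up time, using the interweaving relations of Miclo and Patie \cite{MP}. Intertwining is likewise the tool of Patie and Savov \cite{PS} and Sarkar \cite{Sa} for non-local Laguerre and Ornstein--Uhlenbeck operators. For $\Lambda$-Wright--Fisher processes, Griffiths \cite{Gr} computes the polynomial eigenfunctions, and Cordero and V\'echambre \cite{CV} derive rates of convergence from dual processes.

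For a general operator \eqref{eq:J}, no such relation is known. The invariant measure is not explicit, and the jump kernel may be singular, of infinite variation, and unbounded near the boundary, where the diffusion degenerates. What remains computable is the spectrum on polynomials. As $\J$ is not self-adjoint, it is unclear whether this spectrum governs the semigroup $\Q=(\Q_t)_{t\ge0}$, and sometimes it does not; see Proposition \ref{prop:sharp}. We show that it does for every elliptic operator. The key is the estimate
\begin{equation}\label{eq:gauss}
\inf_{\deg p\le n}\ \sup_{\Delta_d}|\Q_tf-p|\le\exp\Big(-(n+1)\Big(\frac{cnt}{4}-9\Big)\Big)\sup_{\Delta_d}|f|,\qquad n\ge1,\ t>0,
\end{equation}
which holds for all bounded Borel functions $f$ and does not involve $d$, $b$ or $\nu$. From it and an $\Leb^1$-version we obtain compactness, the spectrum, ultracontractivity at all positive times, and the exact order of convergence to equilibrium. More generally, on any compact state space, the argument only needs the top-degree part of a polynomial of degree $n$ to decay at a rate $\kappa_n$ with $\sum 1/\kappa_n<\infty$.

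Our approach combines this decay with the contractivity of $\Q$. In a time of order $n/\kappa_n$, the semigroup halves the degree of a polynomial of degree $2n$, up to an exponentially small error, and contractivity prevents the errors from growing afterwards. Since these times are summable over dyadic $n$, the degree comes down from infinity. For $\mathbf{J}_0$ this is the familiar property of Kingman's coalescent, but here no dual process is needed. The dyadic scheme is borrowed from the control theory of Lebeau and Robbiano \cite{LR}. The summability condition is that of the M\"untz--Schwartz theory of exponential sums \cite{Sc}. In finite dimensions, convergence bounds that use only contractivity and spectral data appear in Szehr et al.~\cite{SRW}.

Section \ref{sec:main} contains the statements and Section \ref{sec:proofs} their proofs. Section \ref{sec:ex} gives examples and shows that the hypotheses are sharp. The classical facts we use are listed in Appendix \ref{app}.

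\section{Main results on polynomial Markov semigroups}\label{sec:main}

\subsection{Preliminaries and smoothing}
Let $E\subseteq\R^d$ be compact. We write $\|\cdot\|_E$ for the supremum norm, $\dist_E$ for the associated distance, $\Pol_n$ for the complex polynomials on $E$ of degree at most $n$, and $\Pol=\bigcup_n\Pol_n$. A \emph{polynomial generator} is a real linear operator $\J$ on $\Pol$ such that $\J\Pol_n\subseteq\Pol_n$ for all $n$, and $\J f(x)\le0$ whenever a real $f\in\Pol$ attains its maximum over $E$ at $x$. By \cite[Theorems 2.3 and 2.8]{CLS}, it has the form \eqref{eq:J}, where $a$ is positive semidefinite, $a$, $b$ and $\int|\xi|^2\nu(\cdot,d\xi)$ are bounded, and $\nu(x,\cdot)$ is carried by $E-x$. Moreover, it generates a Markov semigroup $\Q$ on $C(E)$ which equals $e^{t\J}$ on each $\Pol_n$. Since $E$ is compact, $\Q$ has at least one invariant probability measure $\beta$. It then extends to a contraction semigroup on each $\Leb^p(\beta)$, whose norm we denote by $\|\cdot\|_p$.

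We call $\Lay_n=\Pol_n/\Pol_{n-1}$, with $\Pol_{-1}=\{0\}$, the $n$-th \emph{layer}, and give it the quotient norm $\dist_E(\cdot,\Pol_{n-1})$. Both $\J$ and $\Q$ act on it.

\begin{assmp}\label{A}
There are numbers $0<\kappa_2\le\kappa_3\le\cdots$ with $\sum_{n\ge2}1/\kappa_n<\infty$ such that $\|\Q_t\|_{\Lay_n}\le e^{-\kappa_nt}$ for all $n\ge2$ and $t\ge0$.
\end{assmp}

For the results in $\Leb^1(\beta)$, we also need an inequality of Remez type.

\begin{assmp}\label{B}
There is $\alpha\ge0$ such that, for every $n\ge1$, each $p\in\Pol_n$ agrees $\beta$-almost everywhere with some $\tilde p\in\Pol_n$ satisfying $\|\tilde p\|_E\le e^{\alpha n}\|p\|_1$.
\end{assmp}

Our first theorem shows that all results stated under these assumptions apply to all elliptic operators.

\begin{theorem}\label{thm:simplex}
Let $\J$ be a polynomial generator on $\Delta_d$ satisfying \eqref{eq:ell}.
\begin{enumerate}[\rm(i)]
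\item Assumption \ref{A} holds with $\kappa_n=cn(n-1)$.
\item Every invariant probability measure $\beta$ satisfies Assumption \ref{B}. Its restriction to each open face of $\Delta_d$, including the interior, is absolutely continuous with respect to Lebesgue measure on that face.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sum}
If $\J-\J'$ acts on $\Lay_n$ as the scalar $-\kappa_n$ for some polynomial generator $\J'$, then $\Q_t=e^{-\kappa_nt}\Q_t'$ on $\Lay_n$, and so $\|\Q_t\|_{\Lay_n}\le e^{-\kappa_nt}$. This is the easiest way to verify Assumption \ref{A}. On $E=[0,1]$ the layers are one-dimensional and the assumption is purely spectral. Indeed, if $\J x^n=-\lambda_nx^n+\cdots$, it asks for a non-decreasing positive minorant of $(\lambda_n)_{n\ge2}$ with summable reciprocals.
\end{remark}

Under Assumption \ref{A} we set
\[
s_n=\frac{n}{\kappa_{n+1}}+2\sum_{k>n}\frac1{\kappa_k},\qquad n\ge1 .
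\]
Monotonicity and summability give $n/\kappa_n\to0$, and hence $s_n\to0$. In the elliptic case, $s_n=\frac{1}{c(n+1)}+\frac2{cn}$, and the next theorem yields \eqref{eq:gauss}.

\begin{theorem}\label{thm:smooth}
Under Assumption \ref{A}, for all $t>0$, $n\ge1$ and bounded Borel functions $f$,
\begin{equation}\label{eq:smooth}
\dist_E(\Q_tf,\Pol_n)\le3\exp\Big(-\frac{\kappa_{n+1}}4(t-12s_n)\Big)\|f\|_E .
\end{equation}
In particular, $\Q_t$ is a compact operator from the bounded Borel functions to $C(E)$. If $E$ has non-empty interior, then $\Q_tf$ extends to an entire function on $\mathbb{C}^d$.
\end{theorem}

\subsection{Spectral theory}
We keep the symbol $\J$ for the generator on $C(E)$ or $\Leb^p(\beta)$. In $\Leb^p(\beta)$, polynomials that agree almost everywhere are identified.

\begin{theorem}\label{thm:spec}
Let Assumption \ref{A} hold, and let $X$ be $C(E)$ or $\Leb^p(\beta)$, where $1<p<\infty$ and $\beta$ is any invariant probability measure. Then $\Q_t$ is compact on $X$ for all $t>0$, and
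\[
\sigma(\J)=\bigcup_{n\ge0}\sigma(\J|_{\Pol_n}),\qquad \sigma(\Q_t)\setminus\{0\}=e^{t\sigma(\J)} .
\]
The generalized eigenfunctions are polynomials and span $\Pol$. For $n\ge1$, those with an eigenvalue in $\{\Re z>-\kappa_{n+1}\}$ belong to $\Pol_n$.
\end{theorem}

Thus the spectrum and the multiplicities are read off from finite matrices. Let $\Pi_r$ be the finite-rank spectral projection associated with the eigenvalues in $\{\Re z>-r\}$. The next result gives a convergent expansion under a condition on the top-degree part of $\J$ alone.

\begin{theorem}\label{thm:exp}
Let $E$ be convex with non-empty interior, and let Assumption \ref{A} hold. Suppose that $\J$ acts on each $\Lay_n$ as $-\lambda_n+\langle\mathsf{D}x,\nabla\rangle$, for real numbers $\lambda_n$ and a fixed real matrix $\mathsf{D}$. Suppose also that $\mathsf{D}=0$ or $\liminf\kappa_n/n^2>0$. Then there are $0=r_0<r_1<r_2<\cdots\to\infty$ such that, for all $t>0$,
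\begin{equation}\label{eq:exp}
\Q_t=\sum_{j\ge1}e^{t\J}(\Pi_{r_j}-\Pi_{r_{j-1}})
\end{equation}
in the operator norm of $C(E)$. The remainder after $j$ terms has norm at most $e^{-r_jt/2+o(r_j)}$.
\end{theorem}

For $d=1$ the additional hypotheses always hold with $\mathsf{D}=0$. For $d\ge2$ they allow arbitrary mutation matrices, for which eigenvalues may be complex, resonant or carry Jordan blocks.

\subsection{Contractivity and convergence-to-equilibrium}
Under Assumptions \ref{A} and \ref{B}, let
\[
N(t)=\min\Big\{n\ge1: s_k\le\frac{t}{24(1+\alpha)}\text{ for all }k\ge n\Big\}.
\]

\begin{theorem}\label{thm:ultra}
Under Assumptions \ref{A} and \ref{B}, for every $t>0$ the operator $\Q_t\colon\Leb^1(\beta)\to\Leb^\infty(\beta)$ is compact, and
\[
\|\Q_t\|_{1\to\infty}\le4e^{\alpha N(t)} .
\]
In particular, $\Q_t$ has a kernel $q_t\in\Leb^\infty(\beta\otimes\beta)$, and Theorem \ref{thm:spec} holds for $p=1$. Under the hypotheses of Theorem \ref{thm:exp}, the series \eqref{eq:exp} converges in the norm $\|\cdot\|_{1\to\infty}$. For elliptic operators, $\|\Q_t\|_{1\to\infty}\le Ce^{C/t}$.
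\end{theorem}

We call $\J$ \emph{ergodic} if $0$ is a simple eigenvalue of $\J|_{\Pol_1}$ and its only eigenvalue on the imaginary axis. Under Assumption \ref{A}, Theorem \ref{thm:spec} then shows that $\beta$ is unique. Leaving aside the trivial case in which $\beta$ is a point mass, let $-\gamma<0$ be the largest real part of a non-zero eigenvalue in $\Leb^2(\beta)$. Let $\ell$ be the size of the largest Jordan block on the line $\Re z=-\gamma$, and put
\[
\varepsilon(t)=(1+t)^{\ell-1}e^{-\gamma t}.
\]
We write $\Ent_\beta(f)=\beta[f\log f]$ for a probability density $f$. The symbol $\asymp$ denotes two-sided bounds with positive constants that depend only on $\J$. The suprema below are over non-constant $f$ for which the denominator is finite.

\begin{theorem}\label{thm:conv}
Let $\J$ be ergodic and satisfy Assumption \ref{A}. For {\rm(ii)} and {\rm(iii)}, let Assumption \ref{B} hold as well.
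\begin{enumerate}[\rm(i)]
\item For $t\ge0$, $\ \sup_f\Var_\beta(\Q_tf)/\Var_\beta(f)\asymp\varepsilon(t)^2$.
\item For $t\ge1$, $\|q_t-1\|_\infty\asymp\varepsilon(t)$. For $t\ge0$,
\[
\sup_f\frac{\Ent_\beta(\Q_tf)}{\Ent_\beta(f)}\asymp\varepsilon(t)^2,
\]
and the same is true of the adjoint semigroup $\Q^*$.
\item The exponent $\mathsf{p}(t)=\sup\{p:\|\Q_t\|_{2\to p}\le1\}$ satisfies $\mathsf{p}(t)>2$ for every $t>0$, and $\mathsf{p}(t)-1\asymp\varepsilon(t)^{-2}$ for $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
No warm-up time occurs in these statements. We do not prove a logarithmic Sobolev inequality, which need not follow from hypercontractivity without symmetry. The bound $e^{C/t}$ is not optimal for classical Jacobi semigroups, where a power of $1/t$ suffices. We also leave open whether \eqref{eq:exp} holds for all elliptic operators when $d\ge2$.
\end{remark}

\subsection{Dimension-free mixing on the simplex}
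For $E=\Delta_d$, set $G_{ij}=(\J x_j)(e_i)$ for $0\le i,j\le d$. By the maximum principle, $G$ is the rate matrix of a Markov chain on $\{0,\dots,d\}$. It depends only on the drift $b$, and
\begin{equation}\label{eq:G}
\Q_tx_j=\sum_ix_i(e^{tG})_{ij}.
\end{equation}
Hence $\J$ is ergodic exactly when $G$ has a unique stationary law. Define
\[
\delta_\J(t)=\sup_{x,y}\|\Q_t(x,\cdot)-\Q_t(y,\cdot)\|_{\rm TV},\qquad
\delta_G(t)=\max_{i,j}\|e^{tG}(i,\cdot)-e^{tG}(j,\cdot)\|_{\rm TV}.
\]

\begin{theorem}\label{thm:mix}
If $\J$ satisfies \eqref{eq:ell}, then for all $s,t\ge0$,
\[
\delta_G(t+s)\le\delta_\J(t+s)\le\delta_G(t)+e^{17-cs/2}.
\]
\end{theorem}

So the two mixing profiles agree up to a delay of order $1/c$, whatever the dimension and the jumps. In particular, along a sequence of operators with $ct_k\to\infty$, the processes have a cut-off at the times $t_k$ if and only if the chains do. For Fleming--Viot diffusions, ergodicity is transferred from the mutation process in \cite{EK,St}, by arguments specific to these diffusions.

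\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}
The following lemma passes a decay estimate from an invariant subspace to the whole space. It needs neither an invariant complement nor a bound on the generator.

\begin{lemma}\label{lem:step}
Let $T$ be a contraction semigroup on a finite-dimensional normed space $X$, and let $Y$ be an invariant subspace. Let $\sigma,\tau>0$, $M\ge1$ and $0\le\theta<1$. Suppose that $\|T_t\|_Y\le Me^{-\sigma t}$ for all $t\ge0$ and that $\|T_\tau\|_{X/Y}\le\theta e^{-\sigma\tau}$. Then
\[
\|T_t\|_X\le\frac{1+\theta}{1-\theta}\,Me^{\sigma\tau}e^{-\sigma t},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
For a unit vector $x$, write $T_\tau x=y+w$ with $y\in Y$ and $\|w\|\le\theta e^{-\sigma\tau}$. Then $\|y\|\le1+\theta$. Applying $T_{t-\tau}$, we see that $\phi(t)=e^{\sigma t}\|T_t\|_X$ satisfies
\[
\phi(t)\le(1+\theta)Me^{\sigma\tau}+\theta\phi(t-\tau),\qquad t\ge\tau .
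\]
Since $\phi\le e^{\sigma\tau}$ on $[0,\tau]$, the claim follows by iteration.
\end{proof}

\begin{lemma}\label{lem:block}
Under Assumption \ref{A}, for all $m\ge1$, $p\in\Pol_{2m}$ and $t\ge0$,
\[
\dist_E(\Q_tp,\Pol_m)\le e^{2m-\kappa_{m+1}t/2}\|p\|_E .
\]
\end{lemma}

\begin{proof}
Put $\kappa=\kappa_{m+1}$. For $k=1,\dots,m$ in turn, apply Lemma \ref{lem:step} to $X=\Pol_{m+k}/\Pol_m$ and $Y=\Pol_{m+k-1}/\Pol_m$, starting from $Y=\{0\}$ and $M=1$. The quotient $X/Y$ is isometric to $\Lay_{m+k}$, so we may take $\sigma=\kappa/2$, $\tau=2/\kappa$ and $\theta=e^{-1}$. Each step multiplies $M$ by $e\coth(1/2)<e^2$.
\end{proof}

Repeating this argument with dyadic blocks in place of single layers gives the central estimate.

\begin{proposition}\label{prop:key}
Let Assumption \ref{A} hold. Let either $X=C(E)$ and $\alpha=0$, or $X=\Leb^1(\beta)$ and $\alpha$ be as in Assumption \ref{B}. Then for all $f\in X$, $n\ge1$ and $t\ge0$,
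\[
\dist_X(\Q_tf,\Pol_n)\le3\exp\Big(-\frac{\kappa_{n+1}}4\big(t-(12+8\alpha)s_n\big)\Big)\|f\|_X .
\]
\end{proposition}

\begin{proof}
In this proof all spaces of polynomials are viewed as subspaces of $X$, and all quotient norms come from $X$. We first claim that
\begin{equation}\label{eq:blockX}
\|\Q_t\|_{\Pol_{2m}/\Pol_m}\le\exp\big((2\alpha+2)m-\kappa_{m+1}t/2\big).
\end{equation}
For $X=C(E)$ this is Lemma \ref{lem:block}. For $X=\Leb^1(\beta)$, apply that lemma to $\tilde p$. We have $\Q_t\tilde p=\Q_tp$ almost everywhere, because $\beta$ is invariant, and $\|\cdot\|_1\le\|\cdot\|_E$. This gives \eqref{eq:blockX}.

Now set
\[
m_j=2^jn,\qquad X_j=\Pol_{m_j}/\Pol_n,\qquad\sigma=\frac{\kappa_{n+1}}4,\qquad\tau_j=\frac{(12+8\alpha)m_j}{\kappa_{m_j+1}} .
\]
By \eqref{eq:blockX},
\[
\|\Q_{\tau_j}\|_{X_{j+1}/X_j}\le e^{-m_j}e^{-\kappa_{m_j+1}\tau_j/4}\le e^{-2^j}e^{-\sigma\tau_j}.
\]
The semigroup is contractive on each $X_j$, and $X_0=\{0\}$. Hence Lemma \ref{lem:step} and induction give, for every $J$,
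\[
\|\Q_t\|_{X_J}\le\prod_{j\ge0}\coth(2^{j-1})\cdot\exp\Big(-\sigma\Big(t-\sum_{j\ge0}\tau_j\Big)\Big).
\]
The product is less than $3$. For $j\ge1$, monotonicity gives $m_j/\kappa_{m_j+1}\le2\sum_{m_{j-1}<k\le m_j}1/\kappa_k$, and so $\sum_j\tau_j\le(12+8\alpha)s_n$. The resulting bound does not depend on $J$. It therefore holds for all $f\in\Pol$, and by density for all $f\in X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simplex}}
(i) The operator $\mathbf{J}_0=\sum_{i\ge1}x_i\partial_i^2-\sum_{i,j\ge1}x_ix_j\partial_i\partial_j$ acts on $\Lay_n$ as $-n(n-1)$. By Remark \ref{rem:sum}, it suffices to prove the maximum principle for $\J'=\J-c\mathbf{J}_0$.

Fix $x\in\Delta_d$ and let $I=\{i:x_i=0\}$. Let $u_i$ be the gradient of the $i$-th barycentric coordinate. For $i\in I$, the polynomial $g_n(y)=(1-(1-y_i)^n)/n$ attains its minimum at $x$. Hence
\[
0\le\J g_n(x)=-(n-1)\langle a(x)u_i,u_i\rangle+\langle b(x),u_i\rangle-\int\big(\langle\xi,u_i\rangle-g_n(x+\xi)\big)\nu(x,d\xi).
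\]
The integrand is non-negative and tends to $\langle\xi,u_i\rangle$ as $n\to\infty$. By Fatou's lemma,
\begin{equation}\label{eq:bdry}
a(x)u_i=0\quad\text{and}\quad\int\langle\xi,u_i\rangle\,\nu(x,d\xi)\le\langle b(x),u_i\rangle,\qquad i\in I .
\end{equation}
Suppose that $f$ attains its maximum at $x$. Then $\nabla f(x)=-\sum_{i\in I}\theta_iu_i$ with $\theta_i\ge0$, and $\nabla^2f(x)$ is negative semidefinite on $V=\{u_i:i\in I\}^\perp$. The matrix $a(x)-ca_0(x)$ is positive semidefinite with range in $V$, so the second-order part of $\J'f(x)$ is non-positive. The remaining terms add up to
\[
\int\big(f(x+\xi)-f(x)\big)\nu(x,d\xi)-\sum_{i\in I}\theta_i\Big(\langle b(x),u_i\rangle-\int\langle\xi,u_i\rangle\,\nu(x,d\xi)\Big),
\]
which is non-positive by \eqref{eq:bdry}.

(ii) For absolute continuity we test against convex solutions of a Monge--Amp\`ere equation. This device goes back to Krylov; compare Bogachev et al.~\cite{BKR}. Approximation by polynomials in $C^2(\Delta_d)$ gives $\beta[\J\phi]=0$ for all smooth $\phi$, with $\J\phi$ defined by \eqref{eq:J}. If $\phi$ is convex, the jump term is non-negative, and therefore
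\begin{equation}\label{eq:convex}
c\,\beta[\tr(a_0\nabla^2\phi)]\le\|b\|_E\|\nabla\phi\|_E .
\end{equation}
Let $F$ be an open face of dimension $k\ge1$. Let $V$ be its tangent space, $\pi$ the orthogonal projection onto $V$, and $K\subseteq F$ a compact set. For some $\eta>0$, the matrix $a_0-\eta\pi$ is positive semidefinite on $K$. Take a bounded open set $U\subseteq V$ containing $\pi K$, and let $\psi$ be the convex function given by (A4). By the arithmetic-geometric mean inequality and convexity, its distributional Laplacian is at least $k$ on $U$. A mollification $\psi'$ of $\psi$ is thus convex, with Laplacian at least $k$ on $\pi K$ and $|\nabla\psi'|\le C|U|^{1/k}$. Applying \eqref{eq:convex} to $\psi'\circ\pi$, we obtain $\beta(K)\le C'|U|^{1/k}$, with $C'$ independent of $U$. Hence $\beta(K)=0$ whenever $K$ is Lebesgue-null in $F$, which proves absolute continuity.

Call an open face $F$ \emph{charged} if $\beta(F)>0$. For such a face we claim that
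\begin{equation}\label{eq:face}
\sup_F|p|\le C^n\|p\|_1,\qquad p\in\Pol_n,\ n\ge1 .
\end{equation}
This is clear for a vertex. Otherwise, the density of $\beta$ on $F$ exceeds some $\delta>0$ on a set $S\subseteq F$ with $|S|>0$. On at least half of $S$ we have $|p|\le2\|p\|_1/(\delta|S|)$, so \eqref{eq:face} follows from (A3).

Finally, write $p=\sum_{|\mathbf{k}|=n}c_{\mathbf{k}}x^{\mathbf{k}}$ as a homogeneous polynomial in $x_0,\dots,x_d$. Let $\tilde p$ be the sum of those terms whose monomial does not vanish identically on some charged face. Then $\tilde p=p$ on every charged face, and hence almost everywhere. Let $F$ be charged and let $I_F$ be its set of non-zero coordinates. The terms that survive on $F$ form a homogeneous polynomial in $(x_i)_{i\in I_F}$, which is bounded by $\sup_F|p|$ on the solid simplex $\{x_i\ge0,\ \sum_{i\in I_F}x_i\le1\}$. By (A1) and \eqref{eq:face}, the moduli of their coefficients sum to at most $C^n\|p\|_1$, after enlarging $C$. Summing over the charged faces proves Assumption \ref{B}. \qed

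\subsection{Proof of Theorem \ref{thm:smooth}}
For continuous $f$, \eqref{eq:smooth} is Proposition \ref{prop:key}. Since $\Pol_n$ is finite-dimensional, the set $\{g:\dist_E(g,\Pol_n)\le\epsilon\}$ is closed under bounded pointwise convergence. By dominated convergence, the Borel functions $f$ with $|f|\le1$ and $\Q_tf$ in this set form a class that is closed under pointwise limits. Hence \eqref{eq:smooth} extends to all bounded Borel functions.

For large $n$, the right-hand side of \eqref{eq:smooth} is at most $3e^{-\kappa_{n+1}t/8}\|f\|_E$. So the image of the unit ball is bounded and is uniformly approximated by finite-dimensional subspaces of $C(E)$. This gives compactness. If $p_n\in\Pol_n$ are best approximations of $\Q_tf$, then $\|p_{n+1}-p_n\|_E^{1/n}\to0$, because $\kappa_n/n\to\infty$. When $E$ has non-empty interior, (A1) shows that $(p_n)$ converges locally uniformly on $\mathbb{C}^d$. \qed

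\subsection{Proof of Theorem \ref{thm:spec}}
Compactness on $C(E)$ has been shown. Let $\mathrm{E}_k$ be the conditional expectations, under $\beta$, on finite partitions of $E$ whose mesh tends to $0$. By Theorem \ref{thm:smooth}, $\Q_t$ maps the unit ball of $\Leb^\infty(\beta)$ to an equicontinuous family, so $\|(1-\mathrm{E}_k)\Q_t\|_{\infty\to\infty}\to0$. Since $\|(1-\mathrm{E}_k)\Q_t\|_{1\to1}\le2$, the Riesz--Thorin theorem gives compactness on $\Leb^p(\beta)$ for $1<p<\infty$.

By (A6), the spectral mapping theorem holds, and $\sigma(\J)$ consists of isolated eigenvalues with finite-rank spectral projections. Such a projection $\Pi$ preserves each $\Pol_n$, because the resolvent does. As $\Pol$ is dense in $X$, the range of $\Pi$ equals $\Pi\Pol\subseteq\Pol$. Conversely, each $\Pol_n$ is spanned by generalized eigenfunctions. The last claim holds because, for $k>n$, all eigenvalues on $\Lay_k$ have real part at most $-\kappa_k\le-\kappa_{n+1}$. \qed

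\subsection{Proof of Theorem \ref{thm:exp}}
All norms in this subsection are induced by $\|\cdot\|_E$, and $C$ denotes constants independent of $m$. We first find a vertical line on which the resolvent of $\J|_{\Pol_m}$ is not too large.

\begin{lemma}\label{lem:cut}
Under the hypotheses of Theorem \ref{thm:exp}, for every large $m$ there is $r\in[\kappa_{m+1}/64,\kappa_{m+1}/32]$ such that, for all $s\ge0$,
\[
\|\Q_s(1-\Pi_r)\|_{\Pol_m}\le m^{Cm}e^{-rs}\quad\text{and}\quad\|e^{-s\J}\Pi_r\|_{\Pol_m}\le m^{Cm}e^{rs}.
\]
\end{lemma}

\begin{proof}
Translations act trivially on the layers, so we may assume that $0$ is an interior point of $E$. Put $\mathcal{D}=\langle\mathsf{D}x,\nabla\rangle$. There is $C_0\ge0$ such that $e^{s\mathsf{D}}E\subseteq(1+C_0|s|)E$ for $|s|\le1$. Composition with $(1+C_0|s|)^{-1}e^{s\mathsf{D}}$ is then a contraction, and it acts on $\Lay_k$ as $(1+C_0|s|)^{-k}e^{s\mathcal{D}}$. Hence
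\begin{equation}\label{eq:group}
\|e^{s\mathcal{D}}\|_{\Lay_k}\le e^{C_0k|s|},\qquad s\in\R .
\end{equation}

Call $k\le m$ \emph{resonant} for $r$ if $|r-\lambda_k|<C_0m+1$. The integral over $r$ of the number of resonant indices is $O(m^2)$. So if $\liminf\kappa_n/n^2>0$, this number is at most $C$ for at least half of the $r$ in the stated interval. Also, $\J|_{\Pol_m}$ has at most $(m+1)^d$ eigenvalues. After removing a set of $r$ of measure at most $2$, they all lie at distance at least $(m+1)^{-d}$ from the line $\Re z=-r$. Fix an $r$ with this property and, if $\mathsf{D}\ne0$, with at most $C$ resonant indices.

Let $\Re z=-r$, and let $R_k=(z+\lambda_k-\mathcal{D})^{-1}$ be the resolvent on $\Lay_k$. If $\mathsf{D}=0$, then $\|R_k\|\le(m+1)^d$ for all $k\le m$. If $\mathsf{D}\neq0$ and $k$ is not resonant, then $\|R_k\|\le1$, by \eqref{eq:group} and the Laplace transform in one of the two time directions.

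For resonant $k$, choose complex linear coordinates $w$ in which $\mathcal{D}=\sum_{i\le j}d_{ij}w_i\partial_{w_j}$. Identify $\Lay_k$ with the homogeneous polynomials of degree $k$, normed by the sum of the moduli of their coefficients. By (A1), this norm and the quotient norm differ by a factor of at most $C^m$. In the monomial basis, $\mathcal{D}=\mathcal{D}_0+\mathcal{N}$, where $\mathcal{D}_0$ is diagonal, $\|\mathcal{N}\|\le Cm$, and $\mathcal{N}$ strictly lowers the weight $\sum_jjk_j$ of a monomial $w^{\mathbf{k}}$. With $S=(z+\lambda_k-\mathcal{D}_0)^{-1}$, we have $\|S\|\le(m+1)^d$ and $R_k=\sum_{j=0}^{dk}(S\mathcal{N})^jS$. Thus $\|R_k\|\le m^{Cm}$. In all cases,
\begin{equation}\label{eq:prod}
\prod_{k\le m}(1+\|R_k\|)\le m^{Cm}.
\end{equation}

Let $R^{(k)}$ be the resolvent on $\Pol_k$. Given $f\in\Pol_k$, choose $u\in\Pol_k$ with $\|u\|\le\|R_k\|\|f\|$ and $(z-\J)u-f\in\Pol_{k-1}$. Then $R^{(k)}f=u-R^{(k-1)}((z-\J)u-f)$, and so
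\[
1+\|R^{(k)}\|\le(1+\|R^{(k-1)}\|)(1+\|z-\J\|_{\Pol_m})(1+\|R_k\|).
\]
By \eqref{eq:J}, Taylor's formula and (A2), $\rho:=\|\J\|_{\Pol_{m+1}}\le Cm^4$. Also $r<\kappa_{m+1}\le\rho$. Together with \eqref{eq:prod}, this yields $\|R^{(m)}\|\le m^{Cm}$ on the chord $\{\Re z=-r,\ |z|\le2\rho\}$. On the circle $|z|=2\rho$, the resolvent has norm at most $1/\rho$. The chord cuts the disc into two parts. Integrating $e^{sz}R^{(m)}$ around the left part and $e^{-sz}R^{(m)}$ around the right part gives the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Since $\sum1/\kappa_n<\infty$ and $\sum1/(n\log n)=\infty$, there is a subsequence along which $\kappa_{m+1}/(m\log m)\to\infty$. Along it, the numbers $r$ of Lemma \ref{lem:cut} tend to infinity and $K:=m^{Cm}=e^{o(r)}$. After thinning the subsequence, they form the required $r_j$.

Fix $t>0$, and put $s=t/2$ and $\Pi=\Pi_r$. By Theorem \ref{thm:spec}, the range of $\Pi$ lies in $\Pol_m$. For large $m$ and $\|f\|_E\le1$, Theorem \ref{thm:smooth} gives
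\[
\Q_sf=g+w,\qquad g\in\Pol_m,\quad\|g\|_E\le2,\quad\|w\|_E\le3e^{-\kappa_{m+1}s/8}\le3e^{-4rs}.
\]
From $\Pi f=e^{-s\J}\Pi(g+\Pi w)$ we get $\|\Pi\|\le Ke^{rs}(2+3e^{-4rs}\|\Pi\|)$. Hence $\|\Pi\|\le4Ke^{rs}$ for large $m$. Finally, $\Q_t(1-\Pi)f=\Q_s(1-\Pi)(g+w)$, and so
\[
\|\Q_t(1-\Pi)\|\le2Ke^{-rs}+3e^{-4rs}(1+4Ke^{rs})\le e^{-rt/2+o(r)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ultra}}
Let $\|f\|_1\le1$ and $N=N(t)$. For $k\ge N$, let $p_k\in\Pol_k$ be a best approximation of $\Q_tf$ in $\Leb^1(\beta)$. We have $(12+8\alpha)s_k\le t/2$ and $\kappa_{k+1}\ge k/s_k\ge24(1+\alpha)k/t$. So Proposition \ref{prop:key} gives
\[
\|\Q_tf-p_k\|_1\le3e^{-\kappa_{k+1}t/8}\le3e^{-(1+\alpha)(k+1)}.
\]
By Assumption \ref{B}, $p_N$ has a polynomial version bounded on $E$ by $2e^{\alpha N}$, and $p_{k+1}-p_k$ has one bounded by $6e^{-(k+1)}$. Summing them, we obtain a continuous version of $\Q_tf$ that is bounded on $E$ by $4e^{\alpha N}$. The tails of the series are small uniformly in $f$, which gives compactness.

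The proof of Theorem \ref{thm:spec} now applies to $p=1$. To pass from \eqref{eq:exp} to the norm $\|\cdot\|_{1\to\infty}$, apply $\Q_{t/2}(1-\Pi_{r_j})$ to the continuous version of $\Q_{t/2}f$. In the elliptic case $s_k\le3/(ck)$, so that $N(t)\le1+72(1+\alpha)/(ct)$. \qed

\subsection{Proof of Theorem \ref{thm:conv}}
Let $W$ be the finite-dimensional space of real, centred polynomials spanned by the real and imaginary parts of the generalized eigenfunctions on the line $\Re z=-\gamma$. By the Jordan form, $\|\Q_t\|_W\asymp\varepsilon(t)$ for any choice of norms on $W$. Theorem \ref{thm:spec} and (A6) then give $\|\Q_t-\beta\|_{2\to2}\asymp\varepsilon(t)$, which is (i).

Under Assumption \ref{B}, the same bound holds in $\Leb^1(\beta)$. For $t\ge1$ it follows that
\begin{equation}\label{eq:unif}
\|q_t-1\|_\infty=\|\Q_t-\beta\|_{1\to\infty}\le\|\Q_1\|_{1\to\infty}\|\Q_{t-1}-\beta\|_{1\to1}\le C\varepsilon(t),
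\end{equation}
and $W$ provides the matching lower bound. For a density $f$ and $t\ge1$, Pinsker's inequality gives
\[
\Ent_\beta(\Q_tf)\le\|\Q_tf-1\|_2^2\le C^2\varepsilon(t)^2\|f-1\|_1^2\le2C^2\varepsilon(t)^2\Ent_\beta(f).
\]
For $t\le1$, Jensen's inequality suffices. Conversely, take $g\in W$ with $\|g\|_\infty=1$ and $\|\Q_tg\|_1\asymp\varepsilon(t)$. Then $\Ent_\beta(1+g)\le1$, while $\Ent_\beta(1+\Q_tg)\ge\frac12\|\Q_tg\|_1^2$. The argument also applies to $\Q^*$, which has the transposed kernel and therefore bounded generalized eigenfunctions. This proves (ii).

For (iii), let $p\ge2$. By (A5),
\begin{equation}\label{eq:hyp}
(p-1)\|\Q_t-\beta\|_{2\to p}^2\le1\quad\Longrightarrow\quad\|\Q_t\|_{2\to p}\le1 .
\end{equation}
Together with \eqref{eq:unif} and $\mathsf{p}(t)\ge2$, this gives the lower bound on $\mathsf{p}(t)-1$. If $\|\Q_t\|_{2\to p}\le1$, expanding $\|1+\eta\Q_tg\|_p\le\|1+\eta g\|_2$ to second order in $\eta$ gives $(p-1)\|\Q_tg\|_2^2\le\|g\|_2^2$ for $g\in W$. This is the upper bound.

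It remains to show that $\mathsf{p}(t)>2$ for $t>0$. Let $H_s$ be the space of centred $f\in\Leb^2(\beta)$ with $\|\Q_sf\|_2=\|f\|_2$, that is, with $\Q_s^*\Q_sf=f$. For $s>0$, these spaces are finite-dimensional by compactness, and they decrease with $s$. So $H_s$ equals a fixed space $H$ on some interval $[t_1,t_2]$ with $0<t_1<t_2<t$. For $0\le u\le t_2-t_1$, the operator $\Q_u$ maps $H=H_{t_2}$ isometrically into $H_{t_1}=H$. By (i), this forces $H=\{0\}$, and hence $H_t=\{0\}$. A compact operator attains its norm, so $\|\Q_t-\beta\|_{2\to2}<1$. Since $\|\Q_t-\beta\|_{2\to\infty}<\infty$, H\"older's inequality shows that the condition in \eqref{eq:hyp} holds for some $p>2$. \qed

\subsection{Proof of Theorem \ref{thm:mix}}
The lower bound follows from \eqref{eq:G}, by testing with sums of coordinates at the vertices. For the upper bound we may assume $s>0$. Let $0\le f\le1$, and apply \eqref{eq:smooth} to $f-\frac12$ with $n=1$, $\kappa_2=2c$ and $s_1=5/(2c)$. This gives $\Q_sf=h+w$, where $h$ is real and affine and
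\[
\osc w\le\epsilon:=3e^{15-cs/2}.
\]
Then $\osc h\le1+\epsilon$. An affine function attains its extreme values at vertices, so \eqref{eq:G} gives $\osc\Q_th\le\delta_G(t)\osc h$. Therefore
\[
\osc\Q_{t+s}f\le(1+\epsilon)\delta_G(t)+\epsilon\le\delta_G(t)+e^{17-cs/2}.\eqno\qed
\]

\section{Examples}\label{sec:ex}

\subsection{Multi-type non-local Jacobi operators}
For $0\le i\ne j\le d$, let $\mu_{ij}$ be measures on $(0,1]$ with $m_{ij}=\int y\,\mu_{ij}(dy)<\infty$. Let the rates $g_{ki}$ satisfy $g_{ki}\ge\sum_{j\ne i}m_{ij}$ for all $k\ne i$. For $c>0$, consider
\[
\J f(x)=c\mathbf{J}_0f(x)+\sum_{i\ne j}g_{ij}x_i\,\partial_{e_j-e_i}f(x)+\sum_{i\ne j}\int\frac{f(x+yx_i(e_j-e_i))-f(x)}{x_i}\,\mu_{ij}(dy).
\]
The last sum lowers the degree, and at $x_i=0$ its $(i,j)$-term is the drift $m_{ij}\partial_{e_j-e_i}f$. The condition on the rates ensures that the total drift on each face does not point outwards, which gives the maximum principle. The operator is elliptic and acts on $\Lay_n$ as $-cn(n-1)+\langle\mathsf{D}x,\nabla\rangle$, where $\mathsf{D}$ is the linear part of the mutation drift. So all results of Section \ref{sec:main} apply, Theorem \ref{thm:conv} in the ergodic case. The operators of \cite{CPSV} belong to the case $d=1$, $c=1$, $\mu_{01}=0$ with $\mu_{10}$ finite. There, the special structure also yields explicit co-eigenfunctions and constants.

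One may add any other polynomial generator, such as unequal resampling rates, jumps $x\mapsto xM$ by random stochastic matrices, or any of the jump types in \cite{CLS}. Ellipticity is preserved, and with it every result except possibly the expansion \eqref{eq:exp}.

\subsection{Pure jumps and other state spaces}
For a non-zero finite measure $\Lambda$ on $(0,1]$, the generator
\[
\J_\Lambda f(x)=\int\sum_{i=0}^dx_i\big(f((1-y)x+ye_i)-f(x)\big)\frac{\Lambda(dy)}{y^2}
\]
acts on $\Lay_n$ as $-\kappa_n$, where $\kappa_n=\int(1-(1-y)^n-ny(1-y)^{n-1})y^{-2}\Lambda(dy)$. If $\sum_{n\ge2}1/\kappa_n<\infty$, then Assumption \ref{A} holds for $\J_\Lambda+\J'$, whatever the polynomial generator $\J'$. This covers the $\mathrm{Beta}(2-\eta,\eta)$ measures with $1<\eta<2$. Similarly, on the unit ball or sphere of $\R^d$, the operator $\sum_{i,j}(\delta_{ij}-x_ix_j)\partial_i\partial_j-(d-1)\langle x,\nabla\rangle$ acts on $\Lay_n$ as $-n(n+d-2)$, and so it can take the place of $\J_\Lambda$.

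\subsection{Sharpness of the hypotheses}
Condition \eqref{eq:ell} cannot be replaced by non-degeneracy in the interior. For $x_0(x_1\partial_1^2+x_2\partial_2^2)$ on $\Delta_2$, every point of the edge $x_0=0$ is absorbing, so $\Q_t$ is not compact on $C(\Delta_2)$.

The summability condition is sharp as well. Let $\mu\ne0$ be a measure on $(0,1]$ with $\int y^2\mu(dy)<\infty$, and define on $[0,1]$
\[
\J f(x)=\frac{1-x}{x}\int\big(f(x-xy)-f(x)+xyf'(x)\big)\mu(dy)+\int_0^1f(y)\,dy-f(x).
\]
The first term is a generator of Type 2 in \cite{CLS}. With $\Psi(n)=\int((1-y)^n-1+ny)\mu(dy)$, which is strictly increasing for $n\ge1$, we have
\[
\J x^n=\Psi(n)(x^{n-1}-x^n)+\frac1{n+1}-x^n,\qquad n\ge1 .
\]
So $\J$ is ergodic, and its non-zero eigenvalues on $\Pol$ are the numbers $-\lambda_n=-1-\Psi(n)$, $n\ge1$.

\begin{proposition}\label{prop:sharp}
If $\sum1/\lambda_n<\infty$, then Theorems \ref{thm:smooth}, \ref{thm:spec} and \ref{thm:exp} apply. If $\sum1/\lambda_n=\infty$, then $\Q_t$ is not compact for any $t>0$, either on $C[0,1]$ or on any $\Leb^p(\beta)$, $1\le p<\infty$.
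\end{proposition}

\begin{proof}
The first claim follows from Remark \ref{rem:sum}. For the second, define a linear functional $L$ on $\Pol$ by $L(1)=L(x)=0$, $L(x^2)=1$ and
\[
L(x^n)=\prod_{k=3}^n\frac{\Psi(k)}{\Psi(k)-\Psi(2)},\qquad n\ge3 .
\]
Then $L\J=-\lambda_2L$, and $L(x^n)\to\infty$. Let $P$ be the monic quadratic eigenpolynomial. At its zeros, $\J(P^2)\ge\int_0^1P^2>0$. Since $\beta[\J(P^2)]=0$, the polynomial $P$ is non-zero in $\Leb^p(\beta)$. If $\Q_t$ were compact, its spectral projection at $e^{-\lambda_2t}$ would be bounded. But this projection maps $x^n$ to $L(x^n)P$, which is a contradiction.
\end{proof}

For $\mu(dy)=y^{-2}\log(e/y)^{\eta-1}dy$ with $\eta>0$, the eigenvalue $\lambda_n$ is of order $n(\log n)^\eta$, and the semigroup is compact exactly when $\eta>1$.

\appendix
\section{Classical facts on polynomials, convex functions and semigroups}\label{app}

In (A1)--(A3), $p$ is a polynomial of degree at most $n\ge1$ on $\R^k$, the set $K\subseteq\R^k$ is compact with non-empty interior, and $C$ depends only on $K$.

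\begin{enumerate}[({A}1)]
\item The moduli of the coefficients of $p$ sum to at most $C^n\|p\|_K$. This follows by expanding $p$ in Chebyshev polynomials on a cube contained in $K$.
\item If $K$ is convex, then $\|\nabla p\|_K\le Cn^2\|p\|_K$; see Wilhelmsen \cite{Wi}.
\item If $K$ is convex and $S\subseteq K$ has positive measure, then $\|p\|_K\le(4k|K|/|S|)^n\sup_S|p|$; see Brudnyi and Ganzburg \cite{BG}.
\item Let $U\subseteq\R^k$ be bounded and open, and let $O$ be the centred closed ball of the same volume. There is a convex function $\psi$ on $\R^k$ with $\nabla\psi\in O$ almost everywhere and $\det\nabla^2\psi=1$ almost everywhere on $U$. This is due to Brenier and McCann; see \cite[Theorems 2.12 and 4.8]{Vi}.
\item On a probability space, $\|f\|_p^2\le|\beta[f]|^2+(p-1)\|f-\beta[f]\|_p^2$ for $2\le p<\infty$; see Ricard and Xu \cite{RX}.
\item Let $(T_t)$ be a strongly continuous semigroup that is compact for $t>0$. The spectrum of its generator consists of eigenvalues of finite algebraic multiplicity, finitely many in each right half-plane, and the spectral mapping theorem holds. If no eigenvalue has real part $-r$, then $\|T_t(1-\Pi_r)\|=O(e^{-rt})$. See \cite[Corollaries IV.3.12 and V.3.2]{EN}.
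\end{enumerate}

\end{document}
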